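\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\jk}{\langle k\rangle}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Modified scattering on product space]{A short proof of modified
scattering for the cubic Schr\"odinger equation on product space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Liu's theorem on global existence and modified
scattering for the cubic Schr\"odinger equation on $\R\times\T^d$,
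$1\le d\le4$, with small data in $H^{0,1}_xL^2_y\cap L^2_xH^s_y$. By van der
Corput's lemma, every interaction that is non-resonant in the periodic
variable has a time primitive of size $O(t^{-1/2})$, whatever its frequencies
on the line. One normal form correction therefore removes all of these
interactions, with no frequency cutoffs. The argument lowers the regularity
requirement from $s>3d/2$ to $s>d$.
\end{abstract}

\maketitle

\section{Introduction}

We study small solutions of the equation
\begin{equation}\label{nls}
\Big(i\partial_t+\frac12\partial_x^2+\frac12\triangle_y\Big)u=|u|^2u,
\qquad u(0)=u_0,
\end{equation}
where $(x,y)\in\R\times\T^d$, $\T=\R/2\pi\Z$ and $1\le d\le4$. Our aim is a
short proof of the main theorem of Liu \cite{Liu}. The sign of the
nonlinearity plays no role.

On the line, small localized solutions of the cubic equation decay like
$t^{-1/2}$ and scatter after a logarithmic phase correction \cite{HN,KP,IT}.
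On $\T^2$ there is no decay, and resonances can carry energy to high
frequencies \cite{CKSTT}. Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV}
showed that both effects occur for \eqref{nls}: small solutions decay like
$t^{-1/2}$ in $L^\infty_xH^1_y$, and follow the resonant system of the torus on
a logarithmic time scale. Their data have at least thirty derivatives. Liu
\cite{Liu} assumed one weight in $x$ and $s>3d/2$ derivatives in $y$, and
described the limit by a cubic equation on the torus. Other dispersion relations
in $y$ are treated in \cite{GPT,WY,CS}. The concise proof in \cite{CS} concerns
Diophantine tori, where the limiting dynamics keep high Sobolev norms bounded.
That fails on the square torus when $d\ge2$.

\begin{theorem}\label{main}
Let $1\le d\le4$ and $s>2\alpha>d$, and put
\[
\theta=\frac14-\frac{\alpha}{2s},\qquad r=\min\Big\{1,\frac s2\Big\}.
\]
There are $\epsilon_0,C>0$, depending on $d,\alpha,s$, such that the following
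holds whenever
\begin{equation}\label{data}
\|xu_0\|_{L^2_{x,y}}+\|u_0\|_{L^2_xH^s_y}\le\epsilon\le\epsilon_0 .
\end{equation}

(a) Equation \eqref{nls} has a unique global solution with
$u\in C(\R;L^2_xH^s_y)$ and $xe^{-it\partial_x^2/2}u\in C(\R;L^2_{x,y})$. It
satisfies
\begin{gather}
\|u(t)\|_{L^\infty_xH^r_y}\lesssim\epsilon|t|^{-1/2},\label{decay}\\
\|xe^{-it\partial_x^2/2}u(t)\|_{L^2_{x,y}}+\|u(t)\|_{L^2_xH^s_y}
\lesssim\epsilon(1+|t|)^{C\epsilon^2}.\label{energy}
\end{gather}

(b) There is $W\in C([1,\infty);L^2_{v,y}\cap L^\infty_vH^\alpha_y)$, solving
\begin{equation}\label{torus}
i\partial_tW+\frac12\triangle_yW=\frac1t|W|^2W
\end{equation}
for each fixed $v$, such that
$\mathrm{err}=u-t^{-1/2}e^{ix^2/2t}\,W(t,x/t,y)$ obeys, for $t\ge1$,
\begin{equation}\label{err}
\|\mathrm{err}\|_{L^2_{x,y}}\lesssim\epsilon t^{-\frac12+C\epsilon^2},\qquad
\|\mathrm{err}\|_{L^\infty_xH^\alpha_y}
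\lesssim\epsilon t^{-\frac12-\theta+C\epsilon^2}.
\end{equation}
\end{theorem}

The symmetry $u(t)\mapsto\bar u(-t)$ gives the corresponding asymptotics as
$t\to-\infty$, and lets us work with $t\ge0$ only.

Section \ref{s2} contains the local theory and the equation for the profile of
$u$. Part (a) is proved in Section \ref{s3} and part (b) in Section \ref{s4}.
Section \ref{s5} proves a known bound for the resonant sum, and completes
\eqref{decay} in the special case $d=1$, $\alpha<1$.

\begin{remark}
For $s=3\alpha$ we have $\frac12+\theta=\frac7{12}$, and Theorem \ref{main} is
\cite[Theorem 1.1]{Liu}, whose constants also depend on $s$. Two points in that
statement need care.
\begin{itemize}
\item Its hypothesis is written with $\|D^s_yu_0\|_{L^2}$. This must be read as
including $\|u_0\|_{L^2}$, as is done in its proof. Indeed, for solutions
independent of $y$, the scaling $\kappa u(\kappa^2t,\kappa x)$ makes
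$\|xu_0\|_{L^2}$ arbitrarily small and leaves
$\sup_t|t|^{1/2}\|u(t)\|_{L^\infty}$ unchanged.
\item It asserts \eqref{decay} with $H^1_y$ in all cases. We have $r=1$ unless
$d=1$ and $s<2$. In that range the $H^1_y$ bound is false and $r=s/2$ is
optimal; see Remark \ref{sharp}.
\end{itemize}
The asymptotic completeness result \cite[Theorem 1.2]{Liu} is not discussed
here.
\end{remark}

The difficulty lies in \eqref{energy}. For $d\ge2$ the norm that decays like
$t^{-1/2}$ does not control $\|u\|_{L^\infty}$, so the usual energy estimate
does not close. In the variables $(t,v=x/t,y)$, a cubic interaction oscillates
with phase
\[
\Psi(t)=\frac{\lambda}{2t}-\frac{\omega t}{2},
\]
where $\omega\in\Z$ comes from the frequencies in $y$ and $\lambda\in\R$ from
those in $v$. The terms with $\omega=0$ are controlled by $H^1_y$ \cite{HPTV}.
For the others one would like a normal form \cite{Sh}, but $\Psi'$ may vanish.
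Liu therefore tests against wave packets and splits frequency space into four
regions. She divides by $\Psi'$ where it is not too small. Where it is small,
she uses unit time intervals, finer frequency localizations and bilinear
estimates. A separate commutator argument handles $D_y^s$. In \cite{HPTV},
frequency cutoffs and the regularity of the data in $x$ are used instead.

We never divide by $\Psi'$. If $\omega\ne0$, the phase can be nearly stationary
around time $t$ only on an interval of length $O(t^{1/2})$. This gives
\[
\Big|\int_t^\infty e^{i\Psi(\tau)}\frac{d\tau}{\tau}\Big|\lesssim t^{-1/2}
\qquad\text{uniformly in }\lambda\in\R,\ \omega\in\Z\setminus\{0\}.
\]
We take this integral itself as the symbol of the normal form. The energy space
embeds in the Wiener algebra, so a bounded symbol is all that Young's inequality
needs. The resulting equation \eqref{nf} gives both \eqref{decay} and
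\eqref{energy}, and the same correction with $\lambda=0$ is used to construct
$W$.

This choice of normal form is the new step. The factorization of the linear flow
is that of Hayashi and Naumkin \cite{HN}. The resonant estimate, the conserved
norm $L^\infty_vH^1_y$, and the use of time-dependent norms come from
\cite{HPTV}. We quote three results: the Strichartz estimate on the line, van
der Corput's lemma, and a linear Strichartz estimate on $\T^4$. The last is used
only to prove the resonant estimate, which \cite{Liu} takes from \cite{HPTV}.

\subsection{Notation}
Implicit constants depend only on $d,\alpha,s$. We write
$f=\sum_kf_ke^{ik\cdot y}$ and
$\|f\|_{H^\beta}^2=\sum_k\jk^{2\beta}|f_k|^2$, with normalized measure on
$\T^d$. For functions of $(v,y)$ we write
$F=\sum_k\int\widehat F(\xi,k)e^{i(v\xi+k\cdot y)}d\xi$. Put
\[
U(t)=e^{it(\partial_x^2+\triangle_y)/2},\qquad A_t=e^{-i\partial_v^2/2t},\qquad
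\sigma=\begin{cases}1&\text{if }\alpha\ge1,\\0&\text{if }\alpha<1.\end{cases}
\]
Thus $\sigma\le\alpha$, and $\sigma=0$ occurs only for $d=1$. Note also that
$0<\theta<\frac14$.

\subsubsection{Norms}
The energy space $X$ is defined by
\[
\|F\|_X^2=\|\partial_vF\|_{L^2_{v,y}}^2+\|F\|_{L^2_vH^s_y}^2
=2\pi\|m\widehat F\|^2_{L^2(\R\times\Z^d)},\qquad
m=\big(\xi^2+\jk^{2s}\big)^{1/2}.
\]
The operators $A_t$ and $e^{it\triangle_y/2}$ are unitary on $X$. The function
$W$ will take values in $Y=C_0(\R_v;H^\alpha_y)\cap L^2_{v,y}$, on which
$e^{it\triangle_y/2}$ is a strongly continuous group.

\subsubsection{Forms}
Let $\zeta_j=(\xi_j,k_j)$ and $\zeta=(\xi,k)=\zeta_1-\zeta_2+\zeta_3$. A bounded
symbol $b(\zeta_1,\zeta_2,\zeta_3)$ defines a real-trilinear form by
\[
\widehat{\cT_b[F_1,F_2,F_3]}(\zeta)=\int_{\zeta_1-\zeta_2+\zeta_3=\zeta}
b\,\widehat{F_1}(\zeta_1)\overline{\widehat{F_2}(\zeta_2)}\widehat{F_3}(\zeta_3)
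\,d\zeta_1d\zeta_3 .
\]
We abbreviate $\cT_b[F,F,F]$ to $\cT_b[F]$. In the phase $\Psi$ we take
\[
\lambda=\xi_1^2-\xi_2^2+\xi_3^2-\xi^2,\qquad
\omega=|k_1|^2-|k_2|^2+|k_3|^2-|k|^2 .
\]
The full nonlinearity $\cN_t$, its resonant part $\cR_t$, and the correction
$\cB_t$ are the forms with symbols
\[
e^{i\Psi(t)},\qquad \mathbf 1_{\omega=0}\,e^{i\Psi(t)},\qquad
\mathbf 1_{\omega\ne0}\int_t^\infty e^{i\Psi(\tau)}\frac{d\tau}{\tau},
\]
respectively. Replacing $\lambda$ by $0$ in these symbols defines $N_t$, $R$ and
$B_t$. These three act on functions of $y$, with $v$ as a parameter. We have
\begin{equation}\label{conj}
N_t[f]=e^{-it\triangle_y/2}\big(|e^{it\triangle_y/2}f|^2e^{it\triangle_y/2}f\big),
\quad \cN_t[F]=A_t^{-1}N_t[A_tF],\quad \cR_t[F]=A_t^{-1}R[A_tF].
\end{equation}

\section{Small Data Theory}\label{s2}

Define the profile $F(t)=e^{-i\pi/4}\mathcal F_xU(-t)u(t)$, where $\mathcal F_x$
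is the unitary Fourier transform from $x$ to $v$. Then $\|F(t)\|_X$ is
equivalent to the left side of \eqref{energy}, and the continuity in Theorem
\ref{main}(a) means $F\in C(\R;X)$. Expanding the square in the kernel of
$e^{it\partial_x^2/2}$ gives, for $t>0$,
\begin{equation}\label{factor}
u(t,x,y)=t^{-1/2}e^{ix^2/2t}\,w(t,x/t,y),\qquad w=e^{it\triangle_y/2}A_tF .
\end{equation}
Hence for $t>0$ equation \eqref{nls} is equivalent to
\begin{equation}\label{profile}
i\partial_tF=t^{-1}\cN_t[F].
\end{equation}

\begin{lemma}\label{lin}
For $F\in X$ and $t>0$,
\begin{gather}
\|\widehat F\|_{L^1(\R\times\Z^d)}+\|F\|_{L^\infty_vH^{s/2}_y}\lesssim\|F\|_X,
\label{embed}\\
t^{\theta}\|(A_t^{\pm1}-1)F\|_{L^\infty_vH^\alpha_y}
+t^{1/2}\|(A_t^{\pm1}-1)F\|_{L^2_{v,y}}\lesssim\|F\|_X.\label{A-1}
\end{gather}
In particular, by density, $X\subset Y$.
\end{lemma}

\begin{proof}
We have $\int m^{-2}d\xi=\pi\jk^{-s}$, which is summable in $k$ because $s>d$.
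Also
\[
\int|e^{i\xi^2/2t}-1|^2m^{-2}\,d\xi\lesssim\min\{t^{-1/2},\jk^{-s}\}
\le t^{-2\theta}\jk^{-2\alpha}.
\]
Cauchy--Schwarz gives \eqref{embed} and the first bound in \eqref{A-1}. The
second follows from $|e^{i\xi^2/2t}-1|\lesssim t^{-1/2}|\xi|$.
\end{proof}

\begin{lemma}\label{young}
For any bounded symbol $b$,
\begin{equation}\label{triX}
\|\cT_b[F_1,F_2,F_3]\|_X\lesssim\|b\|_\infty\|F_1\|_X\|F_2\|_X\|F_3\|_X .
\end{equation}
If $b$ depends only on $k_1,k_2,k_3$, then for functions on $\T^d$ and each $j$,
\begin{equation}\label{triH}
\begin{split}
\|\cT_b[f_1,f_2,f_3]\|_{H^\alpha}&\lesssim\|b\|_\infty\prod_i\|f_i\|_{H^\alpha},\\
\|\cT_b[f_1,f_2,f_3]\|_{L^2}&\lesssim\|b\|_\infty\|f_j\|_{L^2}
\prod_{i\ne j}\|f_i\|_{H^\alpha}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Use $m(\zeta)\lesssim\sum_jm(\zeta_j)$, Young's inequality
$L^2*L^1*L^1\subset L^2$, and \eqref{embed}. For \eqref{triH} argue in the same
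way, using $\sum_k|f_k|\lesssim\|f\|_{H^\alpha}$.
\end{proof}

By dominated convergence, $\cN_t$ and $\cR_t$ are strongly continuous in $t$ on
$X$.

\subsection{Local well-posedness}

\begin{prop}\label{local}
Let $t_0\in[0,1]$ and let $F(t_0)$ be small in $X$. Then \eqref{nls} has a
solution with $F\in C([0,1];X)$ and
$\sup_{[0,1]}\|F\|_X\lesssim\|F(t_0)\|_X$. It extends forward, with $F$ of
class $C^1$ in $X$ for $t\ge1$, as long as $\|F\|_X$ stays bounded. Solutions
with $F$ continuous in $X$ are unique.
\end{prop}

\begin{proof}
Apply the Strichartz estimate
$\|e^{it\partial_x^2/2}f\|_{L^4_tL^\infty_x}\lesssim\|f\|_{L^2(\R)}$ \cite{Caz}
to each Fourier mode in $y$. By Minkowski's inequality,
$\|U(t)f\|_{L^4_tL^\infty_xH^s_y}\lesssim\|f\|_{L^2_xH^s_y}$. The operator
$L=U(t)xU(-t)=x+it\partial_x$ satisfies
\[
L(u_1\bar u_2u_3)=(Lu_1)\bar u_2u_3-u_1(\overline{Lu_2})u_3+u_1\bar u_2(Lu_3),
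\]
and $H^s_y$ is an algebra. So if $\|u\|_*$ denotes the norm
$\|Lu\|_{L^\infty_tL^2_{x,y}}+\|u\|_{L^\infty_tL^2_xH^s_y}
+\|u\|_{L^4_tL^\infty_xH^s_y}$ on $[0,1]$, then
\[
\|L(u_1\bar u_2u_3)\|_{L^1_tL^2_{x,y}}+\|u_1\bar u_2u_3\|_{L^1_tL^2_xH^s_y}
\lesssim\|u_1\|_*\|u_2\|_*\|u_3\|_* .
\]
The Duhamel map is therefore a contraction on a small ball. For $t\ge1$,
\eqref{profile} is an ordinary differential equation in $X$, locally Lipschitz
by \eqref{triX}. This gives the continuation statement.

For uniqueness, let $F\in C([0,T];X)$. By \eqref{factor} and \eqref{embed},
$\|u\|_{L^\infty_xH^\alpha_y}=O(t^{-1/2})$, so
$\||u|^2u\|_{L^1_xH^\alpha_y}=O(t^{-1/2})$. The dispersive estimate bounds the
Duhamel integral in $L^\infty_xH^\alpha_y$ by a multiple of
$\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau=\pi$. Hence
$u\in L^4_tL^\infty_{x,y}$. Two solutions in
$C_tL^2_{x,y}\cap L^4_tL^\infty_{x,y}$ with the same data coincide, by
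Gronwall's inequality in $L^2$.
\end{proof}

Together with \eqref{factor} and \eqref{embed}, this proves \eqref{decay} and
\eqref{energy} for $t\le1$.

\subsection{The asymptotic equation}
In weaker norms than $X$, the dispersion in $v$ can be dropped.

\begin{lemma}\label{freeze}
For $F\in X$ and $t\ge1$,
\begin{align*}
\|\cN_t[F]-N_t[F]\|_{L^\infty_vH^\alpha_y}
+\|\cR_t[F]-R[F]\|_{L^\infty_vH^\alpha_y}&\lesssim t^{-\theta}\|F\|_X^3,\\
\|\cN_t[F]-N_t[F]\|_{L^2_{v,y}}&\lesssim t^{-1/2}\|F\|_X^3 .
\end{align*}
\end{lemma}

\begin{proof}
Let $\cT$ be $N_t$ or $R$. By \eqref{conj}, the difference equals
\[
(A_t^{-1}-1)\cT[A_tF]+\big(\cT[A_tF]-\cT[F]\big).
\]
For the first term use \eqref{A-1} and \eqref{triX}. The second is a sum of
three trilinear terms, each with one entry $(A_t-1)F$. For these use
\eqref{triH}, \eqref{embed} and \eqref{A-1}.
\end{proof}

\section{The Energy and Decay Estimates}\label{s3}

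Let $u_0$ satisfy \eqref{data}, so that $\|F(1)\|_X\lesssim\epsilon$. We use a
single bootstrap assumption.

\begin{hyp}\label{boot}
The solution exists on $[1,T]$, and there
$\|F(t)\|_X\le\epsilon^{1/3}t^{\theta/6}$.
\end{hyp}

\subsection{The resonant term}

\begin{lemma}[\cite{HPTV}]\label{res}
For functions on $\T^d$, each $j$, and $0\le\beta\le s$,
\begin{align}
\|R[f_1,f_2,f_3]\|_{L^2}&\lesssim\|f_j\|_{L^2}\prod_{i\ne j}\|f_i\|_{H^\sigma},
\label{R0}\\
\|R[f_1,f_2,f_3]\|_{H^\beta}&\lesssim
\sum_j\|f_j\|_{H^\beta}\prod_{i\ne j}\|f_i\|_{H^\sigma},\label{R1}\\
\im\langle R[f],f\rangle_{H^\sigma}&=0 .\label{R2}
\end{align}
Moreover, for $F\in X$,
\begin{equation}\label{R3}
\|\cR_t[F]\|_X\lesssim\|A_tF\|_{L^\infty_vH^\sigma_y}^2\|F\|_X .
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{R0} in Section \ref{s51}. Since $R$ has a nonnegative symbol and
$\jk^\beta\lesssim\sum_j\langle k_j\rangle^\beta$, applying \eqref{R0} to the
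absolute values of the Fourier coefficients gives \eqref{R1}.

It suffices to check \eqref{R2} for trigonometric polynomials. The pairing is
the sum of $\jk^{2\sigma}f_{k_1}\bar f_{k_2}f_{k_3}\bar f_k$ over
$k_1+k_3=k_2+k$, $\omega=0$. Symmetrizing its imaginary part produces the factor
$\langle k_1\rangle^{2\sigma}-\langle k_2\rangle^{2\sigma}
+\langle k_3\rangle^{2\sigma}-\jk^{2\sigma}$, which vanishes for
$\sigma\in\{0,1\}$.

Finally, by \eqref{conj}, $\|\cR_t[F]\|_X=\|R[A_tF]\|_X$. Estimate
$\partial_vR[A_tF]$ by the product rule and \eqref{R0}, and the $H^s_y$ norm by
\eqref{R1}. Integrating in $v$ gives \eqref{R3}.
\end{proof}

\subsection{The non-resonant terms}
The next lemma is the key step.

\begin{lemma}\label{vdc}
Let $\lambda\in\R$, $|\omega|\ge1$ and $t\ge1$. Then
$\int_t^\infty e^{i\Psi(\tau)}\tau^{-1}d\tau$ converges and is $O(t^{-1/2})$,
with an absolute constant.
\end{lemma}

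\begin{proof}
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states that, on any
interval $J$, the integral $\int_Je^{i\Psi}$ is $O(\kappa^{-1})$ if $\Psi'$ is
monotone and $|\Psi'|\ge\kappa$, and is $O(\kappa^{-1/2})$ if
$|\Psi''|\ge\kappa$. Here
\[
\Psi'(\tau)=-\tfrac12(\omega+\lambda\tau^{-2}),\qquad
\Psi''(\tau)=\lambda\tau^{-3}.
\]
Let $J\subset[a,2a]$ with $a\ge1$. If $|\lambda|\le a^2/2$, then $\Psi'$ is
monotone and $|\Psi'|\ge1/4$ on $J$. Otherwise $|\Psi''|\ge1/(16a)$ on $J$. In
both cases $|\int_Je^{i\Psi}|\lesssim a^{1/2}$. An integration by parts gives
$|\int_Je^{i\Psi}\tau^{-1}d\tau|\lesssim a^{-1/2}$. Now sum over $a=2^nt$,
$n\ge0$.
\end{proof}

Thus the symbols of $\cB_t$ and $B_t$ are $O(t^{-1/2})$, and Lemma \ref{young}
applies to them. For fixed arguments in $X$, respectively $Y$, the definitions
give
\begin{equation}\label{dB}
\partial_t\cB_t=-t^{-1}(\cN_t-\cR_t),\qquad \partial_tB_t=-t^{-1}(N_t-R).
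\end{equation}
Define the corrected profile
\[
G=F-i\cB_t[F].
\]

\begin{prop}\label{normal}
Under Hypothesis \ref{boot}, we have on $[1,T]$
\begin{equation}\label{close}
\|G-F\|_X\lesssim\epsilon t^{-1/4},
\end{equation}
and $G$ solves
\begin{align}
i\partial_tG&=t^{-1}\cR_t[G]+Q,&\|Q\|_X&\lesssim\epsilon t^{-5/4},\label{nf}\\
i\partial_tG&=t^{-1}R[G]+I,&
\|I\|_{L^\infty_vH^\alpha_y}&\lesssim\epsilon t^{-1-\theta/2}.\label{ode}
\end{align}
\end{prop}

\begin{proof}
By \eqref{triX} and Lemma \ref{vdc},
$\|G-F\|_X\lesssim\epsilon t^{-1/2+\theta/2}$. This gives \eqref{close} and
$\|G\|_X\lesssim\epsilon^{1/3}t^{\theta/6}$. By \eqref{profile} and \eqref{dB},
the equation in \eqref{nf} holds with
\[
Q=\cB_t[F_t,F,F]+\cB_t[F,F_t,F]+\cB_t[F,F,F_t]+t^{-1}\big(\cR_t[F]-\cR_t[G]\big),
\]
where $F_t=\partial_tF$. Since $\|F_t\|_X\lesssim t^{-1}\|F\|_X^3$, the bound
\eqref{triX} shows that each term is $O(\epsilon t^{-3/2+5\theta/6})$ in $X$.
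As $5\theta/6<1/4$, this proves \eqref{nf}. Lemma \ref{freeze} and \eqref{embed}
then give \eqref{ode}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
Assume Hypothesis \ref{boot}. By \eqref{close}, $\|G(1)\|_X\lesssim\epsilon$.
For each fixed $v$, pair \eqref{ode} with $G$ in $H^\sigma_y$. The resonant term
drops out by \eqref{R2}, so
\begin{equation}\label{weak}
\|G(t)\|_{L^\infty_vH^\sigma_y}\le\|G(1)\|_{L^\infty_vH^\sigma_y}
+\int_1^t\|I\|_{L^\infty_vH^\sigma_y}\,d\tau\lesssim\epsilon .
\end{equation}
By \eqref{A-1} it follows that
\begin{equation}\label{weak2}
\|A_tG\|_{L^\infty_vH^\sigma_y}\lesssim\epsilon+t^{-\theta}\|G\|_X
\lesssim\epsilon+t^{-\theta/2}.
\end{equation}
Inserting this in \eqref{R3} and using \eqref{nf}, we find
\[
\|G(t)\|_X\lesssim\epsilon+\int_1^t
\big(\epsilon^2\tau^{-1}+\tau^{-1-\theta}\big)\|G(\tau)\|_X\,d\tau .
\]
Gronwall's inequality and \eqref{close} yield
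\begin{equation}\label{final}
\|F(t)\|_X+\|G(t)\|_X\lesssim\epsilon t^{\mu},\qquad\mu=C_0\epsilon^2,
\end{equation}
with constants independent of $T$ and $\epsilon$. Take $\epsilon_0$ so small
that $\mu\le\theta/16$ and that \eqref{final} strictly improves Hypothesis
\ref{boot}. By continuity and Proposition \ref{local}, the solution is global,
and all the bounds above hold on $[1,\infty)$. This proves \eqref{energy}.

Now \eqref{final}, \eqref{weak}, \eqref{close} and the first inequality in
\eqref{weak2} give
\begin{equation}\label{weak3}
\|F(t)\|_{L^\infty_vH^\sigma_y}+\|w(t)\|_{L^\infty_vH^\sigma_y}\lesssim\epsilon .
\end{equation}
By \eqref{factor}, this is \eqref{decay} when $\alpha\ge1$, and so in particular
whenever $d\ge2$. For $d=1$ and $\alpha<1$, Proposition \ref{d1} below raises the
exponent from $\sigma=0$ to $s/2\ge r$. \qed

\section{The Asymptotic Solution on the Torus}\label{s4}

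We now prove Theorem \ref{main}(b). Write \eqref{profile} as
\[
i\partial_tF=t^{-1}N_t[F]+I_0,\qquad I_0=t^{-1}\big(\cN_t[F]-N_t[F]\big).
\]
By \eqref{conj}, $W=e^{it\triangle_y/2}(F+Z)$ solves \eqref{torus} if $Z$ is a
fixed point of
\[
\Phi(Z)(t)=i\int_t^\infty
\Big(\frac{N_\tau[F+Z]-N_\tau[F]}{\tau}-I_0(\tau)\Big)d\tau .
\]
For $f\in Y$ define
\[
|f|_t=\|f\|_{L^\infty_vH^\sigma_y}+t^{-\mu}\|f\|_{L^\infty_vH^\alpha_y},\qquad
\|f\|_t=t^{\theta-3\mu}|f|_t+t^{\frac12-3\mu}\|f\|_{L^2_{v,y}} .
\]
Since $\mu\le\theta/16$, we have
\begin{equation}\label{mono}
|f|_t\le\|f\|_t\le(t/\tau)^{\theta/2}\|f\|_\tau\qquad\text{for }1\le t\le\tau .
\end{equation}
Let $\cZ$ be the Banach space of $Z\in C^1([1,\infty);Y)$ for which
\[
\|Z\|_\cZ=\sup_{t\ge1}\big(\|Z\|_t+t^{3/4}\|\partial_tZ\|_t\big)<\infty .
\]
From \eqref{profile}, \eqref{final}, \eqref{weak3} and Lemma \ref{freeze},
\begin{equation}\label{input}
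|F|_t+t^{3/4}|\partial_tF|_t\lesssim\epsilon,\qquad
\|I_0\|_t\lesssim\epsilon^3t^{-1}.
\end{equation}

\begin{lemma}\label{contr}
Let $f,g\in C^1([1,\infty);Y)$ satisfy the first bound in \eqref{input}, and let
$Z\in\cZ$. Then the integral
$\mathcal I(t)=\int_t^\infty N_\tau[f,g,Z]\,\tau^{-1}d\tau$ converges in $Y$, and
$\|\mathcal I\|_\cZ\lesssim\epsilon^2\|Z\|_\cZ$. The same holds for any order of
the three arguments.
\end{lemma}

\begin{proof}
For any $h_1,h_2,h_3\in Y$, placed in any order, we have
\begin{align*}
\|R[h_1,h_2,h_3]\|_t&\lesssim|h_1|_t|h_2|_t\|h_3\|_t,\\
\|N_t[h_1,h_2,h_3]\|_t+t^{1/2}\|B_t[h_1,h_2,h_3]\|_t
&\lesssim t^{3\mu}|h_1|_t|h_2|_t\|h_3\|_t .
\end{align*}
The first line follows from \eqref{R0} and from \eqref{R1} with
$\beta=\sigma,\alpha$. The second follows from \eqref{triH} and Lemma \ref{vdc}.
Integrating by parts with \eqref{dB}, we get
\begin{multline*}
\mathcal I(t)=B_t[f,g,Z]+\int_t^\infty\Big(\tau^{-1}R[f,g,Z]
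+B_\tau[\partial_\tau f,g,Z]\\
+B_\tau[f,\partial_\tau g,Z]+B_\tau[f,g,\partial_\tau Z]\Big)d\tau .
\end{multline*}
Since $3\mu\le1/4$, the boundary term has $\|\cdot\|_t$ norm
$O(\epsilon^2\|Z\|_\cZ)$, and by \eqref{mono} it tends to $0$ in $Y$ at infinity.
The integrand has $\|\cdot\|_\tau$ norm $O(\epsilon^2\tau^{-1}\|Z\|_\cZ)$. So
\eqref{mono} gives $\|\mathcal I\|_t\lesssim\epsilon^2\|Z\|_\cZ$. Finally,
$\partial_t\mathcal I=-t^{-1}N_t[f,g,Z]$, so
$\|\partial_t\mathcal I\|_t\lesssim\epsilon^2t^{-1+3\mu}\|Z\|_\cZ
\le\epsilon^2t^{-3/4}\|Z\|_\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By \eqref{mono} and \eqref{input}, $\|\Phi(0)\|_\cZ\lesssim\epsilon^3$. If
$\|Z\|_\cZ\le\epsilon$, then $F+Z$ satisfies the first bound in \eqref{input}.
For two such functions, $N_t[F+Z_1]-N_t[F+Z_2]$ is a sum of three trilinear
terms, each with one entry $Z_1-Z_2$. By Lemma \ref{contr}, $\Phi$ has Lipschitz
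constant $O(\epsilon^2)$ on the ball $\|Z\|_\cZ\le\epsilon$. For small
$\epsilon_0$ it therefore has a fixed point $Z$ in this ball.

The function $W=e^{it\triangle_y/2}(F+Z)$ lies in $C([1,\infty);Y)$ and solves
\eqref{torus}. Moreover $w-W=e^{it\triangle_y/2}\big((A_t-1)F-Z\big)$. By
\eqref{A-1}, \eqref{final} and the definition of $\cZ$,
\[
\|w-W\|_{L^2_{v,y}}\lesssim\epsilon t^{-\frac12+3\mu},\qquad
\|w-W\|_{L^\infty_vH^\alpha_y}\lesssim\epsilon t^{-\theta+4\mu}.
\]
In view of \eqref{factor}, this is \eqref{err}.
\end{proof}

\section{Auxiliary Estimates}\label{s5}

\subsection{The bound for the resonant sum}\label{s51}
We prove \eqref{R0}, which is due to \cite[Lemma 7.1]{HPTV}. If $d=1$, then
$\omega=-2(k_1-k)(k_3-k)$, and so
\begin{equation}\label{R1d}
R[f,g,h]_k=f_k\sum_l\bar g_lh_l+h_k\sum_lf_l\bar g_l-f_k\bar g_kh_k .
\end{equation}
This settles the case $\sigma=0$.

Let $\sigma=1$. By adding dummy variables we may assume $d=4$. Write
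$f^\sharp=e^{it\triangle_y/2}f$, and let $\|\cdot\|_p$ denote the norm of
$L^p([0,4\pi]\times\T^4)$. Then
\[
\langle R[f_1,f_2,f_3],f_4\rangle_{L^2}=\frac1{4\pi}\int_0^{4\pi}\!\!\int_{\T^4}
f_1^\sharp\,\overline{f_2^\sharp}\,f_3^\sharp\,\overline{f_4^\sharp}\,dy\,dt .
\]
By duality and Cauchy--Schwarz, it is enough to show
\begin{equation}\label{bil}
\|f^\sharp g^\sharp\|_2\lesssim\|f\|_{H^1}\|g\|_{L^2}.
\end{equation}
We follow the argument of Herr, Tataru and Tzvetkov \cite{HTT}.

The Strichartz estimate of Killip and Vi\c san \cite[Theorem 1.1]{KV}, which
builds on \cite{B,BD}, states that on $\T^4$ one has
$\|f^\sharp\|_p\lesssim_pK^{2-6/p}\|f\|_{L^2}$ for $p>3$, if $f$ has frequencies
in $[-K,K]^4$. By Galilean invariance the cube may have any center. Take
$p=7/2$, and interpolate with $\|f^\sharp\|_\infty\le|E|^{1/2}\|f\|_{L^2}$, where
$E$ is the set of frequencies of $f$. This gives
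\begin{equation}\label{L4}
\|f^\sharp\|_4\lesssim K^{1/4}|E|^{1/16}\|f\|_{L^2}
\qquad\text{if $E$ lies in a cube of side }O(K).
\end{equation}

For dyadic $K\ge1$, let $f_{(K)}$ be the part of $f$ with $K\le\jk<2K$. Let
$K\le M$. Partition the frequencies $l$ of $g_{(M)}$ into sets $E$, each cut out
by a cube of side $K$ from a fixed grid and by a shell $nK^2\le|l|^2<(n+1)K^2$.
Let $g_E$ be the corresponding piece of $g_{(M)}$. The product
$f_{(K)}^\sharp g_E^\sharp$ has space frequencies within $O(K)$ of the cube, and
time frequencies within $O(K^2)$ of $-nK^2/2$. These products are therefore
almost orthogonal.

If $M\ge2$, each $l\in E$ has a coordinate of size at least $M/4$. Once the other
three coordinates are fixed, the shell leaves $O(1+K^2/M)$ values for it. Hence
$|E|\lesssim K^4(1/K+K/M)$, which is also clear for $M=1$. H\"older's inequality
and \eqref{L4} now give
\begin{equation}\label{dy}
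\|f_{(K)}^\sharp g_{(M)}^\sharp\|_2\lesssim
K\Big(\frac1K+\frac KM\Big)^{1/16}\|f_{(K)}\|_{L^2}\|g_{(M)}\|_{L^2},
\qquad K\le M .
\end{equation}

The functions $\sum_{K\le M/16}f_{(K)}^\sharp g_{(M)}^\sharp$ have space
frequencies of size $M$, so they are almost orthogonal as $M$ varies. By
\eqref{dy}, each has norm $O(\|f\|_{H^1}\|g_{(M)}\|_{L^2})$. The remaining terms
have $M\le8K$. By \eqref{dy}, with $f$ and $g$ exchanged if necessary, each of
these is $O\big((M/K)\|f_{(K)}\|_{H^1}\|g_{(M)}\|_{L^2}\big)$, and Schur's test
sums them. This proves \eqref{bil}. \qed

\subsection{The case of the circle}
The following result is needed only for \eqref{decay} when $\alpha<1$.

\begin{prop}\label{d1}
If $d=1$, then $\|w(t)\|_{L^\infty_vH^{s/2}_y}\lesssim\epsilon$ for all $t\ge1$.
\end{prop}

\begin{proof}
By \eqref{close} and \eqref{embed}, it suffices to bound $g=A_tG$. Fix $k$, and
put $\Lambda=\jk^s$ and
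$\|h\|_\Lambda^2=\|h'\|_{L^2_v}^2+\Lambda^2\|h\|_{L^2_v}^2$. Then
$\|h\|_{L^\infty_v}\lesssim\Lambda^{-1/2}\|h\|_\Lambda$. By \eqref{nf} and
Minkowski's inequality, the numbers
\[
a_k=\|G_k(1)\|_\Lambda+\int_1^\infty\|Q_k\|_\Lambda\,dt
\]
satisfy $\|a\|_{\ell^2}\lesssim\epsilon$.

By \eqref{R1d}, $R[g]_k=V_kg_k$, where $V_k=2\|g\|_{L^2_y}^2-|g_k|^2$ is real.
By \eqref{final}, $\|\partial_vV_k\|_{L^2_v}\lesssim t^{2\mu}$. In the energy
identity for \eqref{nf} in the norm $\|\cdot\|_\Lambda$, the potential therefore
contributes only $t^{-1}\im\int(\partial_vV_k)g_k\,\overline{\partial_vg_k}\,dv$.
Hence
\[
\frac d{dt}\|G_k\|_\Lambda\lesssim
t^{-1+2\mu}\Lambda^{-1/2}\|G_k\|_\Lambda+\|Q_k\|_\Lambda .
\]
Let $t_k=\Lambda^{2/\theta}$. For $t\le t_k$ we have $t^{2\mu}\le\Lambda^{1/4}$,
and $\Lambda^{-1/4}\log t_k\lesssim1$. Gronwall's inequality gives
\[
\|G_k(t)\|_{L^\infty_v}+\|g_k(t)\|_{L^\infty_v}\lesssim\Lambda^{-1/2}a_k,
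\qquad t\le t_k .
\]

For $t\ge t_k$ we use \eqref{ode}. Since $R[G]_k\overline{G_k}$ is real, $|G_k|$
changes by $O(\epsilon t_k^{-\theta/2})=O(\epsilon\Lambda^{-1})$ after time
$t_k$. Also $|g_k-G_k|\lesssim\epsilon t^{-\theta+\mu}\le\epsilon\Lambda^{-1}$,
by \eqref{A-1}. Thus, for all $t\ge1$,
\[
\jk^{s/2}\|g_k(t)\|_{L^\infty_v}\lesssim a_k+\epsilon\jk^{-s/2}.
\]
Since $s>1$, the right side has $\ell^2$ norm $O(\epsilon)$.
\end{proof}

\begin{remark}\label{sharp}
The exponent $s/2$ cannot be raised. Take $\varphi\in C_c^\infty(\R)$ with
$\varphi(0)=1$, and prescribe
\[
w(1,v,y)=c\,\epsilon\sum_{j\ge1}j^{-1}2^{-js/2}\varphi(2^{js}v)\,e^{i2^jy}.
\]
This function has $X$ norm $O(c\epsilon)$, but lies in no space
$L^\infty_vH^\beta_y$ with $\beta>s/2$. For small $c$, Proposition \ref{local}
with $t_0=1$ produces data satisfying \eqref{data} for which
$\|u(1)\|_{L^\infty_xH^\beta_y}=\infty$. In particular, \eqref{decay} fails in
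$H^1_y$ when $d=1$ and $s<2$.
\end{remark}

\end{document}
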